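\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{proposition}{Proposition}

\begin{document}
\title[Long trips and short trips]{Long Trips and Short Trips: an elementary proof\\ of the Wasserstein uncertainty principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wasserstein distance, Uncertainty principle, Nodal set.}
\subjclass[2020]{28A75, 49Q22}

\begin{abstract}
Sagiv and Steinerberger showed that a continuous function $f:[0,1]^d \to \mathbb{R}$ of mean zero cannot have both a small nodal set and a cheap transport from $f_+$ to $f_-$. We give a very short proof of their inequality in its sharp form
$$ W_1(f_+, f_-) \cdot \mathcal{H}^{d-1}\left\{x \in (0,1)^d: f(x) = 0 \right\} \gtrsim_{d} \frac{\|f\|_{L^1}}{\|f\|_{L^{\infty}}}\, \|f\|_{L^1}\, .$$
Each factor on the left is bounded below in terms of the median distance travelled by the mass, and the median cancels in the product. Apart from the definitions, the proof uses only the intermediate value theorem and Fubini's theorem.
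\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Introduction.}
Let $\Omega = (0,1)^d$ and let $f:[0,1]^d \to \mathbb{R}$ be continuous, of mean zero and not identically zero. The densities $f_+ = \max(f,0)$ and $f_- = \max(-f,0)$ have the same mass, and the cost of moving one onto the other is
$$ W_p(f_+, f_-) = \left( \inf_{\gamma} \int_{\Omega \times \Omega} |x-y|^p \, d\gamma(x,y) \right)^{1/p}.$$
Here $\gamma$ runs over all \emph{plans}, that is, measures with marginals $f_+\,dx$ and $f_-\,dy$. We think of a pair $(x,y)$ as a trip from a point where $f>0$ to a point where $f<0$. Every trip crosses the nodal set
$$ Z = \left\{x \in \Omega: f(x) = 0\right\},$$
so one expects that only a large $Z$ can accommodate many short trips. Steinerberger \cite{stein} made this quantitative in the plane. In all dimensions, Sagiv and Steinerberger \cite[Theorem 1]{sagiv} proved that
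\begin{equation}\label{eq:alpha}
W_1(f_+, f_-) \cdot \mathcal{H}^{d-1}(Z) \geq c \left( \frac{\|f\|_{L^1}}{\|f\|_{L^{\infty}}} \right)^{\alpha} \|f\|_{L^1}
\end{equation}
with $\alpha = 4 - 1/d$ and $c = c(d) > 0$, and used it to bound the nodal sets of sums of high-frequency eigenfunctions from below. Our aim is to derive \eqref{eq:alpha} directly from the definitions of $W_1$ and of the Hausdorff measure $\mathcal{H}^{d-1}$.

\subsection{Main Results.}
The argument gives the exponent $\alpha = 1$. We write $\gtrsim_d$ for an inequality up to a positive factor depending only on $d$.

\begin{theorem}\label{thm:main}
Let $d \geq 1$ and let $f:[0,1]^d \to \mathbb{R}$ be continuous, of mean zero and not identically zero. Then
$$ W_1(f_+, f_-) \cdot \mathcal{H}^{d-1}\left\{x \in (0,1)^d: f(x) = 0 \right\} \gtrsim_{d} \frac{\|f\|_{L^1}}{\|f\|_{L^{\infty}}}\, \|f\|_{L^1}\, .$$
\end{theorem}

Since $\|f\|_{L^1} \leq \|f\|_{L^\infty}$ on the unit cube, this implies \eqref{eq:alpha} for every $\alpha \geq 1$, and in particular the theorem of \cite{sagiv}. The statement is due to Cavalletti and Farinelli \cite{cav}; our contribution is the proof, which also covers $W_p$ (\S\ref{sec:wp}) and convex domains (\S\ref{sec:convex}). An example of Carroll, Massaneda and Ortega-Cerd\`a \cite{carroll} shows that the exponent cannot be lowered. We record it with its constant.

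\begin{proposition}
If \eqref{eq:alpha} holds for all $f$ with some $c>0$, then $\alpha \geq 1$. If it holds with $\alpha = 1$, then $c \leq 1/4$.
\end{proposition}

In \S\ref{sec:best} we show, by a separate and less elementary argument, that $1/4$ is in fact the best constant in every dimension.

\subsection{Earlier Proofs.}
The proof in \cite{sagiv} sorts the cubes of a grid into three classes and applies the relative isoperimetric inequality to one class. In \cite{carroll} the grid is replaced by a stopping time and the Besicovitch covering theorem, which gives $\alpha = 2-1/d$. The exponent $1$ was reached in \cite{cav} by localization along transport rays. De Ponti and Farinelli \cite{deponti} reproved it by combining the heat flow, a Wasserstein--Hellinger inequality of Luise and Savar\'e, and a Buser-type perimeter estimate. These last two papers treat general spaces with Ricci curvature bounded below and obtain dimension-free constants, which our elementary argument does not.

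The closest argument we know is that of Candau-Tilh and Goldman \cite[Proposition 2.5]{candau} for the analogous inequality for sets in $\mathbb{R}^d$; see also \cite[Lemma 2]{chambolle} and, for a covering proof, \cite{novack}. They mollify an indicator function, bound its gradient, insert it into Kantorovich duality, control the error by the perimeter and optimize the mollification scale. To obtain Theorem~\ref{thm:main} that way, one must also deal with the boundary of the cube and compare the perimeter with $\mathcal{H}^{d-1}(Z)$. We keep one ingredient of that proof, the standard translation estimate, in a form that needs no theory of perimeter. The analytic steps are replaced by a pigeonhole observation, and the scale is read off from the plan.

The devices we use have precedents. Averaging a translation estimate over a ball is the method of Coulhon and Saloff-Coste \cite{coulhon}. Comparing two points through a variable third point is familiar from the proof of Morrey's inequality \cite[\S 5.6.2]{evans}. Short and long trips are treated separately in, for instance, \cite{brenier}.

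\section{Proof of Theorem \ref{thm:main}}

\subsection{Outline.}
Take any plan and let $r$ be the median length of its trips. Half of the mass travels at least $r$, which makes the plan expensive. Half travels at most $r$, which makes $Z$ large. The first bound is proportional to $r$ and the second to $1/r$.

We write $|A|$ for the volume of a set $A$ and $m = \|f\|_{L^1}/2$ for the mass of $f_\pm$. As $f_+ \neq f_-$, we have $W_1(f_+,f_-)>0$, so we may assume $\mathcal{H}^{d-1}(Z) < \infty$.

\subsection{Sign changes under a translation.}

\begin{lemma*}
For $h \in \mathbb{R}^d \setminus \{0\}$, the set $A_h = \left\{x \in \Omega: x+h \in \Omega,\ f(x)f(x+h) \leq 0\right\}$ satisfies
$$ |A_h| \lesssim_d |h| \cdot \mathcal{H}^{d-1}(Z)\, .$$
\end{lemma*}

\begin{proof}
If $x \in A_h$, the segment from $x$ to $x+h$ meets $Z$ by the intermediate value theorem. Cover $Z$ by countably many closed balls of radii $\rho_i \leq |h|$. The points $x$ whose segment meets the $i$-th ball lie in a cylinder of radius $\rho_i$ and height $|h| + 2\rho_i \leq 3|h|$. Hence $|A_h| \lesssim_d |h| \sum_i \rho_i^{d-1}$. By the definition of Hausdorff measure, the infimum of $\sum_i \rho_i^{d-1}$ over such covers is $\lesssim_d \mathcal{H}^{d-1}(Z)$.
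\end{proof}

\subsection{Long trips.}\label{sec:long}
Let $\gamma$ be any plan. It has mass $m$ and is concentrated on pairs with $f(x) > 0 > f(y)$, for which $0 < |x-y| \leq \sqrt{d}$. Let $r \in (0, \sqrt{d}\,]$ be a median of $|x-y|$, so that each of the sets $\{|x-y| \geq r\}$ and $\{|x-y| \leq r\}$ has $\gamma$-measure at least $m/2$. The first set gives
\begin{equation}\label{eq:long}
\int |x-y| \, d\gamma \geq \frac{m r}{2}\, .
\end{equation}

\subsection{Short trips.}\label{sec:short}
For $x \in \Omega$, consider the nearby points of opposite sign,
$$ S(x) = \left\{z \in \Omega: |z-x| \leq 2r,\ f(x)f(z) \leq 0\right\}.$$
Suppose that $f(x) > 0 > f(y)$ and $|x-y| \leq r$. Any $z \in \Omega$ with $|z-x| \leq r$ lies in $S(x)$ if $f(z) \leq 0$, and in $S(y)$ if $f(z) \geq 0$. These points $z$ include the whole cube obtained by shrinking $\Omega$ towards $x$ by the factor $r/\sqrt{d}$. Therefore
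$$ |S(x)| + |S(y)| \geq \big(r/\sqrt{d}\,\big)^d .$$

\begin{figure}[h!]
\begin{tikzpicture}[scale=1.3]
\draw [thick, dashed] (0,0) circle (1.2);
\draw [ultra thick] (0.9,1.45) to[out=240,in=90] (0.35,0.2) to[out=270,in=120] (0.7,-1.45);
\filldraw (0,0) circle (0.035) node[left] {$x$};
\filldraw (0.85,0.1) circle (0.035) node[right] {$y$};
\filldraw (0.8,-0.6) circle (0.025) node[above] {$z$};
\filldraw (-0.35,0.7) circle (0.025) node[left] {$z'$};
\draw (0,0) -- (0.8,-0.6);
\draw (0.85,0.1) -- (-0.35,0.7);
\node at (-1.6,0) {$+$};
\node at (1.6,0) {$-$};
\node at (1.15,1.4) {$Z$};
\end{tikzpicture}
\caption{A third point cannot share the sign of both ends of a trip. Here $z \in S(x)$ and $z' \in S(y)$.}
\end{figure}

This inequality holds on a set of $\gamma$-measure at least $m/2$. Integrating it against $\gamma$, whose marginals add up to $|f|\,dx$, we get
$$ m r^d \lesssim_d \int_{\Omega} |S(x)|\, |f(x)| \, dx \leq \|f\|_{L^\infty} \int_{\Omega} |S(x)| \, dx\, .$$
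By Fubini's theorem with $z = x+h$, and by the Lemma,
$$ \int_{\Omega} |S(x)| \, dx = \int_{|h| \leq 2r} |A_h| \, dh \lesssim_d r^{d+1}\, \mathcal{H}^{d-1}(Z)\, .$$
Hence
\begin{equation}\label{eq:short}
\mathcal{H}^{d-1}(Z) \gtrsim_d \frac{m}{r\, \|f\|_{L^\infty}}\, .
\end{equation}
Multiplying \eqref{eq:long} by \eqref{eq:short} and taking the infimum over $\gamma$ proves Theorem \ref{thm:main}. \qed

\subsection{Other Wasserstein distances.}\label{sec:wp}
The bound \eqref{eq:short} does not involve the cost function. We therefore also recover the $W_p$ inequality of \cite{sagiv}, in the sharp form given in \cite{deponti}.

\begin{theorem}
For $f$ as in Theorem \ref{thm:main} and $1 \leq p < \infty$,
$$ W_p(f_+, f_-) \cdot \mathcal{H}^{d-1}(Z) \gtrsim_{d} \frac{\|f\|_{L^1}}{\|f\|_{L^{\infty}}}\, \|f\|_{L^1}^{1/p}\, .$$
\end{theorem}

\begin{proof}
Replace \eqref{eq:long} by $\left(\int |x-y|^p \, d\gamma\right)^{1/p} \geq (m/2)^{1/p}\, r \geq \|f\|_{L^1}^{1/p}\, r/4$.
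\end{proof}

\section{Proof of the Proposition}

We follow \cite{carroll} and concentrate the mass next to a flat interface.

\begin{proof}
Let $g:[-1/2,1/2] \to \mathbb{R}$ be continuous and odd, positive on $(0,1/2]$, with maximum $1$. Put $f(x) = g(x_1 - 1/2)$, so that $\mathcal{H}^{d-1}(Z) = \|f\|_{L^\infty} = 1$. Reflection in the hyperplane $x_1 = 1/2$ carries $f_+$ to $f_-$, and thus
$$ W_1(f_+,f_-) \leq 2\int_0^{1/2} t\, g(t)\, dt\, , \qquad \|f\|_{L^1} = 2\int_0^{1/2} g(t)\, dt\, .$$
Fix $0 < \varepsilon < 1/2$ and let $g$ tend to $\chi_{(0,\varepsilon)}$ in $L^1(0,1/2)$. Then \eqref{eq:alpha} yields $\varepsilon^2 \geq c\,(2\varepsilon)^{1+\alpha}$. Letting $\varepsilon \to 0$ forces $\alpha \geq 1$, and for $\alpha = 1$ we read off $c \leq 1/4$.
\end{proof}

\section{Further Remarks}

\subsection{Convex domains.}\label{sec:convex}
We used the shape of the cube only through its convexity and its diameter. Let $\Omega$ be any bounded, open, convex set of diameter $D$. The Lemma is unchanged, the median satisfies $r \leq D$, and the shrunken copy of $\Omega$ in \S\ref{sec:short} has volume $(r/D)^d |\Omega|$. So Theorem \ref{thm:main} holds on $\Omega$ with the constant $c(d)\,|\Omega|/D^d$.

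\subsection{The best constant.}\label{sec:best}
Carroll, Massaneda and Ortega-Cerd\`a \cite{carroll} asked for the best constant when $\alpha = 1$ and $d=2$. The constant obtained in \cite{cav} is $1/8$, and Du and Sagiv \cite{du} showed that the best one for $d=1$ is $1/4$. We have not found the following extension in the literature. It plays no role in the proofs above.

\begin{theorem}
For $f$ as in Theorem \ref{thm:main}, in every dimension,
$$ W_1(f_+, f_-) \cdot \mathcal{H}^{d-1}(Z) \geq \frac14\, \frac{\|f\|_{L^1}^2}{\|f\|_{L^{\infty}}}\, .$$
\end{theorem}

The constant is optimal by the Proposition. The proof integrates a gradient along the displacement interpolation, as in Loeper \cite{loeper}, and uses two classical facts.
\begin{enumerate}
\item[(a)] Let $1<p<\infty$ and let $\gamma$ be the $W_p$-optimal plan between two compactly supported densities of equal mass, both bounded by $M$. For $0 \leq t \leq 1$, the image of $\gamma$ under $(x,y) \mapsto (1-t)x+ty$ has a density bounded by $M$. This is the limit $q \to \infty$ of the displacement convexity of $\int \rho^q$; see McCann \cite{mccann} and, for general $p$, \cite[Proposition 9.3.9]{ags}.
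\item[(b)] If $P \subset \Omega$ is open and $\mathcal{H}^{d-1}(\partial P) < \infty$, there are $u_n \in C^\infty(\Omega)$ with $u_n \to \chi_P$ almost everywhere and $\limsup_n \int_\Omega |\nabla u_n| \leq \mathcal{H}^{d-1}(\Omega \cap \partial P)$; see \cite[Theorem 3.9 and Proposition 3.62]{afp}.
\end{enumerate}

\begin{proof}
We may assume $\mathcal{H}^{d-1}(Z) < \infty$. Let $M = \|f\|_{L^\infty}$, fix $p>1$ and let $\gamma$ be the $W_p$-optimal plan from $f_+$ to $f_-$. Apply (b) to $P = \{x \in \Omega: f(x)>0\}$, whose boundary lies in $Z \cup \partial\Omega$. By (a),
$$ \int \frac{|u_n(x) - u_n(y)|}{|x-y|}\, d\gamma \leq \int_0^1 \!\! \int \big|\nabla u_n((1-t)x+ty)\big| \, d\gamma\, dt \leq M \int_\Omega |\nabla u_n|\, .$$
The marginals of $\gamma$ are absolutely continuous, so $u_n(x) - u_n(y) \to 1$ for $\gamma$-almost every $(x,y)$. Fatou's lemma gives $\int |x-y|^{-1} d\gamma \leq M\, \mathcal{H}^{d-1}(Z)$. By H\"older's inequality,
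$$ m^{p+1} \leq \left( \int |x-y|^p \, d\gamma \right) \left( \int \frac{d\gamma}{|x-y|} \right)^{p} \leq W_p(f_+,f_-)^p \left(M\, \mathcal{H}^{d-1}(Z)\right)^p .$$
Finally, $W_p^p \leq d^{(p-1)/2}\, W_1$ because $|x-y| \leq \sqrt{d}$. Letting $p \to 1$ gives $m^2 \leq W_1(f_+,f_-)\, M\, \mathcal{H}^{d-1}(Z)$, which is the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{afp} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{ags} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{brenier} Y. Brenier, F. Otto and C. Seis, Upper bounds on coarsening rates in demixing binary viscous liquids, SIAM J. Math. Anal. 43 (2011), 114--134.

\bibitem{candau} J. Candau-Tilh and M. Goldman, Existence and stability results for an isoperimetric problem with a non-local interaction of Wasserstein type, arXiv:2108.11102.

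\bibitem{carroll} T. Carroll, X. Massaneda and J. Ortega-Cerd\`a, An enhanced uncertainty principle for the Vaserstein distance, Bull. Lond. Math. Soc. 52 (2020), 1158--1173.

\bibitem{cav} F. Cavalletti and S. Farinelli, Indeterminacy estimates and the size of nodal sets in singular spaces, Adv. Math. 389 (2021), 107919.

\bibitem{chambolle} A. Chambolle and T. Laux, Mullins--Sekerka as the Wasserstein flow of the perimeter, arXiv:1910.02508.

\bibitem{coulhon} T. Coulhon and L. Saloff-Coste, Isop\'erim\'etrie pour les groupes et les vari\'et\'es, Rev. Mat. Iberoamericana 9 (1993), 293--314.

\bibitem{deponti} N. De Ponti and S. Farinelli, Indeterminacy estimates, eigenfunctions and lower bounds on Wasserstein distances, Calc. Var. Partial Differential Equations 61 (2022), 131.

\bibitem{du} Q. Du and A. Sagiv, Minimizing optimal transport for functions with fixed-size nodal sets, arXiv:2110.14837.

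\bibitem{evans} L. C. Evans, \emph{Partial Differential Equations}, 2nd ed., American Mathematical Society, 2010.

\bibitem{loeper} G. Loeper, Uniqueness of the solution to the Vlasov--Poisson system with bounded density, J. Math. Pures Appl. 86 (2006), 68--79.

\bibitem{mccann} R. J. McCann, A convexity principle for interacting gases, Adv. Math. 128 (1997), 153--179.

\bibitem{novack} M. Novack, I. Topaloglu and R. Venkatraman, Least Wasserstein distance between disjoint shapes with perimeter regularization, J. Funct. Anal. 284 (2023), 109732.

\bibitem{sagiv} A. Sagiv and S. Steinerberger, Transport and interface: an uncertainty principle for the Wasserstein distance, arXiv:1905.07450.

\bibitem{stein} S. Steinerberger, A metric Sturm--Liouville theory in two dimensions, arXiv:1809.01044.

\end{thebibliography}

\end{document}
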